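\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Constructibility via $3$-orientations]
{Block-and-hole graphs:\\ Constructibility via $3$-orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen, Cruickshank and Kitson: a
block-and-hole graph with one block, or with one hole, is minimally $3$-rigid
exactly when its discus-and-hole graph can be built from $K_3$ by vertex
splitting. Sparsity is used once, to orient the underlying plane graph. The
orientation then identifies an edge to contract, and is inherited by the
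contracted graph. The same argument reproves the Cruickshank--Kitson--Power
characterisation of these graphs by $(3,6)$-tightness.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite simple graph \emph{$3$-rigid} when its generic bar-and-joint
frameworks in $\mathbb R^3$ have only trivial infinitesimal flexes, and
\emph{minimally $3$-rigid} when this property is lost on deleting any edge.
Triangulated spheres are minimally $3$-rigid \cite{gluck}. A
\emph{block-and-hole graph} is a triangulated sphere in which some discs have
been replaced by minimally $3$-rigid graphs (the blocks) and others have been
left empty (the holes). Their rigidity was studied by Whiteley \cite{whi88}
and by Finbow-Singh and Whiteley \cite{fw}. When there is just one block, or
just one hole, Cruickshank, Kitson and Power \cite{ckp} proved that minimal
$3$-rigidity is equivalent to $(3,6)$-tightness. Jord\'an \cite{jordan} gave a
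rank formula for the case of one block. Chen, Cruickshank and Kitson \cite{cck}
showed that, once the blocks are put in a standard form, minimal $3$-rigidity
is also equivalent to constructibility from $K_3$ by vertex splitting alone.
Their proof relies on the main theorem of \cite{ckp} and on its theory of
critical separating cycles. To these it adds an uncrossing argument and a case
analysis of graphs in which the block shares at most three edges with the holes.

Here we prove the theorem of \cite{cck} directly, using no result from
\cite{cck} or \cite{ckp}. In Section~\ref{s:orient} we convert
$(3,6)$-tightness into an orientation with prescribed outdegrees. In
Section~\ref{s:split} we show that some edge can always be contracted without
disturbing the orientation. Sparsity therefore never has to be checked again,
and critical cycles are not needed. The main result, Theorem~\ref{t:main},
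contains the full statement in the arXiv version of \cite{cck}, for one block
or one hole. The induction written out there is for one block, whereas the
induction below treats both cases together. Section~\ref{s:appl} records two
applications.

Several ingredients have earlier sources. The girth inequalities and the two
kinds of contraction are those of \cite{ckp}, and Lemma~\ref{l:boundary}
sharpens a pigeonhole argument from \cite[Proposition~22]{ckp}. Orientations of
outdegree $3$ appear in \cite[Section~3]{cck} as a test for rigidity, but are
not used there for the construction. For triangulations, $3$-orientations
belong to the theory of Schnyder woods \cite{schnyder,fom,felsner}. From that
theory we borrow the count in Lemma~\ref{l:basic}(i) and the idea of
contracting an edge at an outer vertex. Our contribution is to run this kind of
induction in the presence of non-triangular faces, which
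Lemma~\ref{l:boundary} makes possible.

Recall that a simple plane graph is $2$-connected if and only if each face $F$
is bounded by a cycle $\partial F$. We write $|c|$ for the number of edges of a
path or cycle $c$, and put $|F|=|\partial F|$.

\begin{definition}
A \emph{face graph} is a $2$-connected simple plane graph in which every
non-triangular face carries one of the labels $B$ and $H$.
\end{definition}

These are the labelled graphs obtained in \cite{cck,ckp} by emptying discs in a
triangulated sphere.

\begin{definition}
Let $G$ be a face graph whose $B$-labelled faces are $B_1,\dots,B_r$.
\begin{enumerate}[(i)]
\item A \emph{block-and-hole graph} on $G$ is a simple graph
$\hat G=G\cup\hat B_1\cup\dots\cup\hat B_r$, where the \emph{blocks} $\hat B_i$
are minimally $3$-rigid, satisfy $G\cap\hat B_i=\partial B_i$, and meet one
another only within $G$. Its \emph{holes} are the $H$-labelled faces.
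\item The \emph{discus-and-hole graph} $G^\dagger$ is formed from $G$ by
adding, for each $i$, two new vertices, called \emph{poles}, and joining both
to all vertices of $\partial B_i$. The cycle $\partial B_i$ together with its
poles and their edges is a \emph{discus}.
\end{enumerate}
\end{definition}

When $\hat G$ has a single block or a single hole, \emph{we draw $G$ so that
the corresponding face is unbounded}. If it has one of each, either may be chosen.

For a graph $J$ put $f(J)=3|V(J)|-|E(J)|$. A simple graph $J$ is
\emph{$(3,6)$-tight} if $f(J)=6$ and every subgraph $K$ with at least two edges
has $f(K)\geq6$. We write $J/e$ for the simple graph obtained by contracting an
edge $e$. If the ends of $e$ have exactly two common neighbours, then $J$ is
obtained from $J/e$ by \emph{vertex splitting}. A graph is \emph{constructible}
if it arises from $K_3$ by a sequence of vertex splits.

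Apart from elementary facts on plane graphs and Hall's marriage theorem, the
proof uses only the following two standard results.

\begin{thm}\label{t:standard}
Let $J$ be a $3$-rigid graph with at least three vertices.
\begin{enumerate}[(i)]
\item \textup{(Maxwell's count; see \cite{gss}.)} $J$ is minimally $3$-rigid if
and only if $f(J)=6$, and in that case $J$ is $(3,6)$-tight.
\item \textup{(Whiteley \cite{whi90}.)} If $J$ is minimally $3$-rigid then so
is every graph obtained from $J$ by vertex splitting.
\end{enumerate}
\end{thm}

\section{Sparsity and $3$-orientations}\label{s:orient}

Let $G$ be a face graph and let $C$ be the boundary of its unbounded face. The
vertices and edges of $C$ are \emph{outer}, and all others are \emph{inner}. A
bounded non-triangular face is called a \emph{window}, whatever its label.

\subsection{Girth inequalities}
For a cycle $c$ of $G$, let $n(c)$ and $m(c)$ be the numbers of vertices and
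edges inside $c$, not counting those of $c$ itself. Put
$\delta(c)=m(c)-3n(c)$. By Euler's formula there are $m(c)-n(c)+1$ faces inside
$c$, and their lengths sum to $2m(c)+|c|$. Hence
\begin{equation}\label{e:euler}
\delta(c)=|c|-3-\sum_{F\text{ inside }c}(|F|-3).
\end{equation}
Each window inside $c$ contributes at least $1$ to the sum, and triangles
contribute nothing. We say that $G$ satisfies the \emph{girth inequalities} if
$\delta(c)\geq0$ for all cycles $c$, with equality for $c=C$.

\begin{lem}\label{l:girth}
If $\hat G$ is $(3,6)$-tight and has a single block or a single hole, then $G$
satisfies the girth inequalities.
\end{lem}

\begin{proof}
It suffices to find, for each cycle $c$, a subgraph $K_c\supseteq c$ of
$\hat G$ with $f(K_c)=6+\delta(c)$, such that $f(K_C)=6$.

For a single block, obtain $K_c$ from $\hat G$ by deleting the vertices and
edges of $G$ inside $c$. Then $f(K_c)=6-3n(c)+m(c)$, and $K_C$ is the block.

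For a single hole, let $K_c$ consist of $c$, the vertices and edges of $G$
inside $c$, and the blocks on the windows inside $c$. Then $K_C=\hat G$.
Attaching a block to a window $F$ changes $f$ by $6-f(\partial F)=-2(|F|-3)$.
So \eqref{e:euler} gives
\[
f(K_c)=2|c|-\delta(c)-2\bigl(|c|-3-\delta(c)\bigr)=6+\delta(c).\qedhere
\]
\end{proof}

\subsection{Orienting the inner edges}

\begin{definition}
A \emph{$3$-orientation} of $G$ is an orientation of its inner edges in which
every inner vertex has outdegree $3$ and every outer vertex has outdegree $0$.
\end{definition}

\begin{lem}\label{l:hall}
A face graph which satisfies the girth inequalities has a $3$-orientation.
\end{lem}

\begin{proof}
We first show that any set $X$ of inner vertices meets at least $3|X|$ edges.
Let $J$ be the maximal $2$-connected subgraph of $G-X$ containing $C$, and let
$Y$ be the set of vertices of $G-X$ not in $J$. Summing $m(c)\geq3n(c)$ over
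the boundary cycles $c$ of the bounded faces of $J$ shows that at least
$3|X|+3|Y|$ edges of $G$ are not in $J$. By maximality, $J$ is an induced
subgraph and no vertex of $Y$ has two neighbours in $J$. So when $J$ is
contracted to a point, the edges of $G-X$ not in $J$ form a simple planar graph
on $|Y|+1$ vertices, and there are at most $3|Y|$ of them. This leaves at least
$3|X|$ edges meeting $X$.

By Hall's theorem, applied to three copies of each inner vertex, we can assign
to each inner vertex three incident edges so that no edge is assigned twice.
Direct these edges away from that vertex. Since $m(C)=3n(C)$, every inner edge
receives a direction.
\end{proof}

An edge is said to \emph{point into} a cycle $c$ if it lies inside $c$ and its
tail is on $c$.

\begin{lem}\label{l:basic}
Let $G$ be a face graph with a $3$-orientation.
\begin{enumerate}[(i)]
\item Exactly $\delta(c)$ edges point into any cycle $c$. In particular, $G$
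satisfies the girth inequalities.
\item A $3$-cycle encloses no window, and no edge points into it.
\item An edge with both ends on a face $F$ is an edge of $\partial F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The $m(c)$ edges inside $c$ are all directed, and exactly $3n(c)$ of them
have their tail inside $c$. No edge has its tail on $C$.

(ii) If $|c|=3$ then, as $\delta(c)\geq0$, both $\delta(c)$ and the sum in
\eqref{e:euler} vanish.

(iii) This holds for the unbounded face because the tail of an inner edge is an
inner vertex. A chord of a bounded face $F$ would form, with one of the two
paths of $\partial F$ between its ends, a cycle $c$ enclosing $F$. Then
$\delta(c)\leq|c|-|F|<0$ by \eqref{e:euler}, contrary to (i).
\end{proof}

\section{Vertex splitting}\label{s:split}

In this section we find a place on the outer cycle where a contraction can be
made, and then carry out the induction. Figure~\ref{f:main} illustrates both steps.

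\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,dot/.style={circle,fill=black,inner sep=1.4pt}]
\begin{scope}
\fill[black!10] (150:1.5)--(-0.5,0.3)--(0.5,0.3)--(30:1.5)
   --(0.7,-0.8)--(-0.7,-0.8)--cycle;
\draw (0,0) circle (1.5);
\draw[very thick] (30:1.5) arc (30:150:1.5);
\node[dot,label=left:$a$] (a) at (150:1.5) {};
\node[dot,label=right:$b$] (b) at (30:1.5) {};
\node[dot] (p) at (-0.5,0.3) {};
\node[dot] (q) at (0.5,0.3) {};
\node[dot] (r) at (-0.7,-0.8) {};
\node[dot] (s) at (0.7,-0.8) {};
\draw (a)--(r)--(s)--(b);
\draw[very thick,->] (p)--(a);
\draw[very thick,->] (p)--(q);
\draw[very thick,->] (q)--(b);
\draw[->] (p)--(-0.55,0.95);
\draw[->] (q)--(0.35,0.95);
\draw[->] (q)--(0.75,0.95);
\draw[dashed] (a) .. controls (-0.4,-0.4) and (0.4,-0.4) .. (b);
\node at (0,1.75) {$A$};
\node at (-0.05,0.55) {$P$};
\node at (-0.3,-0.5) {$F$};
\node at (0.45,-0.25) {$\gamma$};
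\end{scope}
\begin{scope}[shift={(5.8,0)}]
\node[dot,label=above:$v$] (v) at (0,1.4) {};
\node[dot,label=left:$u_0$] (u0) at (-2,0.7) {};
\node[dot] (u1) at (-1.3,-0.3) {};
\node[dot,label=below:$u_i$] (u2) at (0,-0.8) {};
\node[dot] (u3) at (1.3,-0.3) {};
\node[dot,label=right:$u_k$] (u4) at (2,0.7) {};
\draw (u0)--(v)--(u4);
\draw[->] (u1)--(u0);
\draw[->] (u1)--(v);
\draw[->] (u3)--(u4);
\draw[->] (u3)--(v);
\draw[very thick,->] (u2)--(u1);
\draw[very thick,->] (u2)--(u3);
\draw[very thick,->] (u2)--(v);
\end{scope}
\end{tikzpicture}
\caption{Left: the cycle $A\cup P$ in Lemma~\ref{l:boundary}. Right: the three
edges which disappear in Case~2 of Proposition~\ref{p:construct}.}
\label{f:main}
\end{figure}

\subsection{On the outer cycle}

\begin{lem}\label{l:boundary}
Let $G$ be a face graph with a $3$-orientation. Then some outer edge lies on a
window, or some outer vertex lies on no window.
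\end{lem}

\begin{proof}
Assume that no outer edge lies on a window. By \eqref{e:euler} there are at
most $|C|-3$ windows, so we are done unless two outer vertices lie on a common
window. Choose a shortest subpath $A$ of $C$ whose ends $a\neq b$ lie on a
common window $F$. Then $F$ contains no internal vertex of $A$, and no window
contains two of them.

An arc $\gamma$ drawn from $a$ to $b$ through $F$ cuts the disc bounded by $C$
in two. Let $P$ be the path of $\partial F$ from $a$ to $b$ on the same side of
$\gamma$ as $A$. It can meet $C$ only in $A$, and hence only in $a$ and $b$.
Moreover $|P|\geq2$, since otherwise $P$ would be an outer edge on $F$, by
Lemma~\ref{l:basic}(iii). Thus $c=A\cup P$ is a cycle, and $F$ lies outside it.

We count the edges pointing into $c$. No edge leaves a vertex of $A$. Of the
$3(|P|-1)$ edges leaving internal vertices of $P$, exactly $|P|$ belong to $P$.
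All the others point into $c$, because the face $F$ occupies the other side of
$P$. So $\delta(c)=2|P|-3$ by Lemma~\ref{l:basic}(i). By \eqref{e:euler}, the
number of windows inside $c$ is at most
\[
|c|-3-\delta(c)=|A|-|P|\leq|A|-2.
\]
Any window containing an internal vertex of $A$ lies inside $c$ and contains
only one such vertex. As $A$ has $|A|-1$ internal vertices, one of them lies on
no window.
\end{proof}

\subsection{Construction from $K_3$}

\begin{prop}\label{p:construct}
Let $G$ be a face graph with a $3$-orientation, in which no window has the same
label as the unbounded face. Then $G^\dagger$ is constructible.
\end{prop}

\begin{proof}
We use induction on $|V(G)|$. If $G=K_3$ then $G^\dagger=K_3$, so assume that
$G\neq K_3$. By Lemma~\ref{l:basic}(iii), the only faces containing both ends
of an edge $e$ are the two faces at $e$. Hence only their poles can be adjacent
to both ends of $e$, and contracting $e$ leaves every other face bounded by a
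cycle of unchanged length. Lemma~\ref{l:boundary} gives two cases.

\smallskip
\emph{Case 1: An outer edge $e$ lies on a window $F$.}
Every cycle through $e$ encloses $F$. So, by Lemma~\ref{l:basic}(ii), $e$ lies
on no $3$-cycle of $G$. In particular $|C|\geq4$, and exactly one of the two
faces at $e$ is labelled $B$. Its two poles are the only common neighbours of
the ends of $e$ in $G^\dagger$. Thus $G^\dagger$ is obtained from
$G^\dagger/e$ by vertex splitting.

In $G/e$ the two faces at $e$ are each shorter by one. We erase the label of
any face which has become a triangle. The inner edges keep their directions, so
$G/e$ satisfies the hypotheses and $(G/e)^\dagger$ is constructible. Now
$G^\dagger/e=(G/e)^\dagger$ unless the $B$-labelled face at $e$ has become a
triangle. In that event $G^\dagger/e$ has two additional vertices, each joined
to the three vertices of this triangle. Adding such a vertex is a vertex split,
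so $G^\dagger$ is constructible in either event.

\smallskip
\emph{Case 2: An outer vertex $v$ lies on no window.}
List the neighbours of $v$ in rotational order as $u_0,\dots,u_k$, so that
$vu_0$ and $vu_k$ are outer edges and the bounded faces at $v$ are the
triangles $vu_{j-1}u_j$. By Lemma~\ref{l:basic}(iii), the vertices
$u_1,\dots,u_{k-1}$ are inner. Also $k\geq2$, since otherwise $u_0u_1$ would be
an outer edge and $G$ would be $K_3$.

The edges of the path $u_0u_1\cdots u_k$ are therefore all directed, the first
towards $u_0$ and the last towards $u_k$. So there is a vertex $u_i$, with
$0<i<k$, from which both path edges are directed away. Its three outgoing edges are
\begin{equation}\label{e:three}
u_iu_{i-1},\qquad u_iu_{i+1},\qquad e=u_iv.
\end{equation}
If $u_i$ were adjacent to some $u_j$ with $|i-j|\geq2$, then one of the first
two edges in \eqref{e:three} would point into the $3$-cycle $vu_iu_j$, contrary
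to Lemma~\ref{l:basic}(ii). Both faces at $e$ are triangles and have no poles.
Thus $u_{i-1}$ and $u_{i+1}$ are the only common neighbours of $u_i$ and $v$ in
$G^\dagger$, and $G^\dagger$ is obtained from $G^\dagger/e$ by vertex splitting.

We may form $G/e$ by deleting the first two edges in \eqref{e:three} and
contracting the third into $v$. This removes the two triangles at $e$, and the
vertex $u_i$ together with its outgoing edges. Every other edge keeps its tail.
So $G/e$ satisfies the hypotheses, and $G^\dagger/e=(G/e)^\dagger$ is
constructible. Hence so is $G^\dagger$.
\end{proof}

\begin{example}
Let $C$ be the $4$-cycle $avbw$. Add an inner vertex $x$ with edges directed to
$a,v,b$, and an inner vertex $y$ with edges directed to $a,w,b$. The only
window is $axby$, which contains no outer edge and misses $v$. Case~2 contracts
$xv$. The outer edge $av$ then lies on the window, and Case~1 contracts it to
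give $K_4$. A further use of Case~2 gives $K_3$.
\end{example}

We can now prove the main result. The equivalence of (i) and (iv) is the
theorem of \cite{cck}, and that of (i) and (ii) is due to \cite{ckp}.

\begin{thm}\label{t:main}
Let $\hat G$ be a block-and-hole graph with one block and any number of holes,
or with one hole and any number of blocks. The following are equivalent.
\begin{enumerate}[(i)]
\item $\hat G$ is minimally $3$-rigid.
\item $\hat G$ is $(3,6)$-tight.
\item $G$ has a $3$-orientation.
\item $G^\dagger$ is constructible from $K_3$ by vertex splitting.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t:standard}(i) gives (i)$\Rightarrow$(ii), Lemmas~\ref{l:girth}
and~\ref{l:hall} give (ii)$\Rightarrow$(iii), and
Proposition~\ref{p:construct} gives (iii)$\Rightarrow$(iv).

The implication (iv)$\Rightarrow$(i) is the usual substitution of blocks, which
we spell out. By Theorem~\ref{t:standard}(ii), $G^\dagger$ is minimally
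$3$-rigid. Every block and every discus has $f=6$, so
$f(\hat G)=f(G^\dagger)=6$. It remains to show that $\hat G$ is $3$-rigid.
Place the vertices of $\hat G$ and the poles generically, and take an
infinitesimal flex of $\hat G$. On each block $\hat B_i$ it agrees with an
infinitesimal isometry $\tau_i$ of $\mathbb R^3$. Moving the poles of $B_i$ by
$\tau_i$ extends its restriction to $G$ to a flex of $G^\dagger$. So on $G$ it
agrees with a single infinitesimal isometry $\tau$. Finally, $\tau_i$ and
$\tau$ agree at three non-collinear vertices of $\partial B_i$, and so are
equal. The flex is therefore trivial.
\end{proof}

\section{Applications}\label{s:appl}

Condition (iii) of Theorem~\ref{t:main} does not involve the labels. This
recovers a special case of the swapping theorem of Finbow, Ross and Whiteley
\cite{frw}.

\begin{cor}
If $G$ has exactly one $B$-labelled face or exactly one $H$-labelled face, then
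interchanging the labels $B$ and $H$ does not affect whether $G^\dagger$ is
minimally $3$-rigid. \qed
\end{cor}

The $(3,0)$-sparsity criterion of \cite[Section~3]{cck} also follows, for one
hole as well as for one block. Let $G^{2\sigma}$ be $G$ with two loops added at
each outer vertex. Let $(G^-)^{3\sigma}$ be $G-E(C)$ with three loops added at
each outer vertex. A multigraph $J$ is \emph{$(3,0)$-tight} if $f(J)=0$ and
$f(K)\geq0$ for all subgraphs $K$.

\begin{cor}
The conditions of Theorem~\ref{t:main} are equivalent to the $(3,0)$-tightness
of $G^{2\sigma}$, and also to that of $(G^-)^{3\sigma}$.
\end{cor}

\begin{proof}
By Hall's theorem, a multigraph is $(3,0)$-tight if and only if it can be
oriented with all outdegrees equal to $3$ (see also \cite{ls}). In such an
orientation of either multigraph, the loops and any edges of $C$ account for
all $3|C|$ edges leaving outer vertices. So the inner edges form a
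$3$-orientation of $G$. Conversely, a $3$-orientation extends to either
multigraph by directing the loops and, if $C$ is present, directing it cyclically.
\end{proof}

\end{document}
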